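\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\GREEDY}{\textsc{Greedy}}

\title{The Global Delay Theorem via the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Global Delay Theorem of Cosson, Li, Lindermayr, and Schl\"oter turns a nonincreasing concave bound $g$ on normalized pairwise job delays into the competitive ratio $\int_0^1 g(t^2)\drm t$ for total completion time. Its original proof passes to a continuous variational problem, solves that problem, and then returns to finite instances.

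We give a short proof that works on the finite instance itself. The upper bound comes from the triangle inequality, applied to the function that counts the jobs above a given size. Tightness comes from the job sizes $1,\frac14,\frac19,\dots$

The proof needs only $xg(x)$ to be concave. As a by-product, we obtain the exact competitive ratio of the greedy algorithm for every signal distribution with a bounded nonincreasing density.
\end{abstract}

\section{Introduction}

We consider preemptive scheduling on one machine, where all jobs are present at time $0$ and the goal is to minimize the total completion time. If processing times are hidden until completion, the best possible competitive ratio is $2$~\cite{MPT94}. Cosson, Li, Lindermayr, and Schl\"oter~\cite{CLLS26} showed that one randomly timed signal per job is enough to do better. Their main tool is the \emph{Global Delay Theorem}, which derives a competitive ratio from the behavior of an algorithm on pairs of jobs. The purpose of this note is to simplify its proof.

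\subsection{Main Results}

We prove the Global Delay Theorem in full, including tightness (Theorem~\ref{thm:global}). The proof uses no result of~\cite{CLLS26}, and it works under a weaker hypothesis. It also gives the additive refinement that~\cite{CLLS26} uses for parallel machines, the weighted version of the theorem, and the integral identity on which the original proof rests (Appendix~\ref{app}).

\paragraph{Model.}
The theorem does not depend on what the scheduler knows. For our application we use the signal model of~\cite{CLLS26}. Job $j$ sends a signal once it has received $S_j=p_jX_j$ units of processing, where the $X_j$ are independent copies of a random variable $X\in[0,1]$. The algorithm \GREEDY\ shares the machine equally among the unfinished jobs, except that a job that signals is at once run alone until it finishes.

\paragraph{Algorithmic Results.}
If $X$ has a bounded nonincreasing density, then the competitive ratio of \GREEDY\ is exactly
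\[
 \ex[X^{1/2}]\,\bigl(\ex[X^{1/2}]+\ex[X^{-1/2}]\bigr)
\]
(Theorem~\ref{thm:greedy}). For uniform $X$ this is the ratio $16/9$ of~\cite{CLLS26}. We do not revisit the other algorithms of that paper. Wherever their analyses invoke the Global Delay Theorem, the proof below can be substituted.

\subsection{Further Related Work}

\paragraph{Pairwise delays.}
The decomposition of the objective into pairwise delays goes back to Motwani, Phillips, and Torng~\cite{MPT94}. J\"ager et al.~\cite{JSSW22,JKSW26} combine it with eigenvalue bounds for Toeplitz matrices to find exact ratios of geometric scaling algorithms. The only earlier proof of the Global Delay Theorem that we know is the one in~\cite{CLLS26}.

\paragraph{Norms and Hilbert-type inequalities.}
Writing $\sum_{i,j}\min\{p_i,p_j\}$ as the squared $L^2$ norm of a counting function is a known device; Cole et al.~\cite{CCGMO11} use it for completion-time objectives. The closest precedent for our argument is the work of Chung, Hajela, and Seymour~\cite{CHS88} on move-to-front lists. From Hilbert's inequality they derive
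\[
 \sum_{i,j}\frac{p_ip_j}{p_i+p_j}\le\frac{\pi}{4}\sum_{i,j}\min\{p_i,p_j\},
\]
together with families of related inequalities. Our Lemma~\ref{lem:compare} is of this type, and the display is its case $g(x)=2/(1+x)$. Comparing a function with its dilation, as we do in Lemma~\ref{lem:overlap}, is the classical way to prove Hilbert-type inequalities~\cite[Chapter~IX]{HLP52}. Our contribution is to bring these ideas to the Global Delay Theorem in an elementary form.

\paragraph{Inverse-square instances.}
The sequence $k^{-2}$ is the known worst case for move-to-front~\cite{GMS81,CHS88}, and it appears in scheduling in~\cite{MRSOMP22}. It is also a discrete form of the endpoint $\gamma=2$ of the profiles $(1-x)^{-\gamma}$, $\gamma<2$, used in~\cite{CLLS26}.

\subsection{Notations and Definitions}

An instance consists of processing times $p_1,\dots,p_n>0$, in any order. We write $z_+=\max\{z,0\}$ and
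\[
 m_{ij}=\min\{p_i,p_j\},\qquad M_{ij}=\max\{p_i,p_j\},\qquad
 P=\sum_j p_j,\qquad Q=\sum_{i,j}m_{ij}.
\]
A sum over $i,j$ runs over all $n^2$ ordered pairs, including those with $i=j$. We denote the total completion times of an algorithm and of an optimal schedule by $\ALG$ and $\OPT$. The competitive ratio is the supremum of $\ex[\ALG]/\OPT$ over all instances.

Let $d(i,j)$ be the processing that job $i$ has received when job $j$ completes, and call $D_{ij}=d(i,j)+d(j,i)$ the \emph{pairwise delay}. A nonidling algorithm completes job $j$ at time $\sum_i d(i,j)$, and running the jobs from shortest to longest is optimal. Hence
\begin{equation}\label{eq:decomp}
 \ALG=P+\sum_{i<j}D_{ij}
 \qquad\text{and}\qquad
 \OPT=P+\sum_{i<j}m_{ij}.
\end{equation}

We use a standard \emph{product rule}: if $u,v\ge0$ are concave, $u$ is nondecreasing, and $v$ is nonincreasing, then $uv$ is concave. Indeed, at $z=\theta x+(1-\theta)y$ with $\theta\in[0,1]$, multiplying the two concavity inequalities gives
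\[
 u(z)v(z)\ge\theta u(x)v(x)+(1-\theta)u(y)v(y)-\theta(1-\theta)\bigl(u(x)-u(y)\bigr)\bigl(v(x)-v(y)\bigr),
\]
and the subtracted term is nonpositive.

\subsection{Technical Contribution}

\paragraph{Background: the theorem and its original proof.}
The following statement is proved in~\cite{CLLS26} for nonincreasing concave $g$. By the product rule, every such $g$ satisfies our hypothesis.

\begin{theorem}[Global Delay Theorem]\label{thm:global}
Let $g:[0,1]\to[1,\infty)$ be nonincreasing with $xg(x)$ concave, and put $\rho=\int_0^1g(t^2)\drm t$. Suppose that a nonidling single-machine algorithm satisfies
\begin{equation}\label{eq:hyp}
 \ex[D_{ij}]\le p_i\,g(p_i/p_j)\qquad\text{whenever $i\ne j$ and $p_i\le p_j$.}
\end{equation}
Then its competitive ratio for total completion time is at most $\rho$. If \eqref{eq:hyp} always holds with equality, the ratio is exactly $\rho$.
\end{theorem}

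The original proof embeds the instance in a function on $[0,1]$ and slices a double integral by a change of variables. On each slice it applies Jensen's inequality and then Young's inequality with a tuned parameter. For tightness it discretizes a family of unbounded functions, controls the diagonal terms, and takes two successive limits.

\paragraph{A proof via overlapping intervals.}
Give job $j$ the interval $(ap_j,p_j]$, for some $a\in(0,1)$. The intervals of jobs $i$ and $j$ overlap in length $(m_{ij}-aM_{ij})_+$. The total overlap is a squared norm, and the triangle inequality bounds it from below by $(1-\sqrt a)^2Q$. This is all that is needed: on a given instance, the delay bound in \eqref{eq:hyp} is a multiple of $m_{ij}$ minus a finite nonnegative combination of such overlaps. For tightness, one explicit sequence of instances and a Riemann sum suffice.

\section{Global Delay Theorem}\label{sec:global}

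We start with the bound on overlaps.

\begin{lemma}[Overlap Inequality]\label{lem:overlap}
For every $a\in(0,1)$,
\[
 \sum_{i,j}(m_{ij}-aM_{ij})_+\ \ge\ (1-\sqrt a)^2\,Q .
\]
\end{lemma}

\begin{proof}
For $u>0$, let $N(u)=|\{j:p_j\ge u\}|$ and $N_a(u)=N(u/a)$. Then $N$ is the sum of the indicators of the intervals $(0,p_j]$, and $N-N_a$ is the sum of the indicators of the intervals $(ap_j,p_j]$. In $L^2(0,\infty)$, the inner product of two indicators is the length of the intersection, so
\[
 \|N\|^2=Q\qquad\text{and}\qquad\|N-N_a\|^2=\sum_{i,j}(m_{ij}-aM_{ij})_+ .
\]
By scaling, $\|N_a\|=\sqrt a\,\|N\|$. The triangle inequality gives $\|N-N_a\|\ge(1-\sqrt a)\|N\|$.
\end{proof}

Next, we pass from overlaps to $g$.

\begin{lemma}\label{lem:compare}
For $g$ and $\rho$ as in Theorem~\ref{thm:global},
\[
 G:=\sum_{i,j}m_{ij}\,g(m_{ij}/M_{ij})\ \le\ \rho\,Q .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the piecewise linear interpolant of $xg(x)$ at $0$ and at the finitely many ratios $m_{ij}/M_{ij}$, which include $1$. Since $xg(x)$ is concave, we have $\ell(x)\le xg(x)$ on $[0,1]$, and
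\[
 \ell(x)=cx-\sum_a c_a(x-a)_+ ,
\]
where $c$ is the initial slope and $c_a\ge0$ is the drop in slope at the breakpoint $a\in(0,1)$. Lemma~\ref{lem:overlap} now gives
\[
 G=\sum_{i,j}M_{ij}\,\ell(m_{ij}/M_{ij})
 =cQ-\sum_a c_a\sum_{i,j}(m_{ij}-aM_{ij})_+
 \le\Bigl(c-\sum_a c_a(1-\sqrt a)^2\Bigr)Q .
\]
Since $(1-\sqrt a)^2=\int_{\sqrt a}^1(1-a/t^2)\drm t$, the factor in front of $Q$ equals $\int_0^1\ell(t^2)/t^2\drm t$. This is at most $\rho$ because $\ell(t^2)\le t^2g(t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The diagonal terms of $Q$ and $G$ sum to $P$ and $g(1)P$, respectively, and every other pair of jobs is counted twice. So \eqref{eq:decomp} and \eqref{eq:hyp} read
\[
 2\,\OPT=Q+P\qquad\text{and}\qquad 2\,\ex[\ALG]\le G+(2-g(1))P .
\]
Using $G\le\rho Q$ and $\rho\ge g(1)\ge1$, we obtain
\begin{equation}\label{eq:slack}
 \ex[\ALG]\le\rho\,\OPT-\tfrac12\bigl(\rho+g(1)-2\bigr)P\le\rho\,\OPT .
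\end{equation}

For tightness, take $p_k=k^{-2}$ for $k=1,\dots,n$. The jobs longer than job $k$ are $1,\dots,k-1$, so $\OPT=\sum_k k\cdot k^{-2}=H_n$, the $n$th harmonic number. Since $g$ is nonincreasing,
\[
 \sum_{l=1}^{k-1}g(l^2/k^2)\ge k\int_{1/k}^1g(t^2)\drm t\ge k\rho-g(0).
\]
If \eqref{eq:hyp} holds with equality, then \eqref{eq:decomp} and $\sum_k k^{-2}<2$ give
\begin{equation}\label{eq:tight}
 \ex[\ALG]\ge\sum_{k=1}^n\frac1{k^2}\sum_{l=1}^{k-1}g(l^2/k^2)\ge\rho H_n-2g(0).
\end{equation}
As $H_n\to\infty$, the competitive ratio is at least $\rho$.
\end{proof}

This completes the proof of the main theorem. The first inequality in \eqref{eq:slack} is the refinement used in~\cite{CLLS26} for parallel machines.

\section{Scheduling on a Single Machine}

The weaker hypothesis lets us analyze \GREEDY\ without first replacing $g$ by a concave majorant.

\begin{theorem}\label{thm:greedy}
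If $X$ has a bounded nonincreasing density on $[0,1]$, then the competitive ratio of \GREEDY\ for total completion time is $\ex[X^{1/2}]\bigl(\ex[X^{1/2}]+\ex[X^{-1/2}]\bigr)$.
\end{theorem}

\begin{proof}
We first compute the pairwise delay, following~\cite{CLLS26}. Let $p_i\le p_j$. Jobs that have not signaled have all received the same processing. So, of $i$ and $j$, the job with the smaller threshold signals first, and it finishes while the other waits at that threshold. Ties have probability zero, and thus
\[
 D_{ij}=p_i+\min\{S_i,S_j\}+(p_j-p_i)\mathbf 1[S_j<S_i].
\]
Let $X'$ be an independent copy of $X$, and let $F$ be their distribution function. Then $\ex[D_{ij}]=p_j\,h(p_i/p_j)$, where
\[
 h(x)=x+\ex[\min\{xX,X'\}]+(1-x)\,\ex[F(xX)] .
\]
The first two terms are concave in $x$. So is the third, by the product rule, because $F$ is concave and nondecreasing. If $b$ bounds the density, then $x\le h(x)\le(2+b)x$, and in particular $h(0)=0$. Hence $g(x)=h(x)/x$ is nonincreasing, bounded, and at least $1$; we extend it to $x=0$ by its limit. By Theorem~\ref{thm:global}, the competitive ratio is exactly $\rho=\int_0^1g(t^2)\drm t$.

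Now $g(t^2)$ is the expectation of the variable that equals $1+X$ if $t^2X\le X'$ and $(1+X')/t^2$ otherwise. Integrate this variable over $t\in(0,1]$. If $X<X'$, the result is $1+X$. If $X'<X$, then with $s=\sqrt{X'/X}$ the result is
\[
 (1+X)s+(1+X')(1/s-1)=\bigl(s+1/s+2\sqrt{XX'}\bigr)-(1+X').
\]
By symmetry, the term $1+X$ from the first case and the term $-(1+X')$ from the second cancel in expectation. The remaining expression is symmetric in $X$ and $X'$, so
\[
 \rho=\tfrac12\,\ex\Bigl[\sqrt{X'/X}+\sqrt{X/X'}+2\sqrt{XX'}\Bigr]
 =\ex[X^{1/2}]\bigl(\ex[X^{-1/2}]+\ex[X^{1/2}]\bigr).\qedhere
\]
\end{proof}

For uniform signals the ratio is $\frac23\bigl(\frac23+2\bigr)=\frac{16}{9}$. The theorem also covers $\mathrm{Beta}(1,\beta)$ for all $\beta\ge1$. For example, $\beta=2$ gives $\frac8{15}\bigl(\frac8{15}+\frac83\bigr)=\frac{128}{75}\approx1.707$, where~\cite{CLLS26} proves the upper bound $\frac{26}{15}\approx1.733$.

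\section{Conclusion}

The Global Delay Theorem follows from the fact that scaling all job sizes by $a$ scales the norm of their counting function by $\sqrt a$. This also explains the worst case. Equality in Lemma~\ref{lem:overlap} would require $N(u/a)=\sqrt a\,N(u)$. The function $u^{-1/2}$ satisfies this relation for every $a$, and the sizes $p_k=k^{-2}$ approximate it.

\appendix
\section*{Appendices}

\section{Appendix for Section~\ref{sec:global} (Global Delay Theorem)}\label{app}

We derive the two companion statements from~\cite{CLLS26}. Neither is used above. Throughout, $g$ and $\rho$ are as in Theorem~\ref{thm:global}.

\begin{theorem}[Weighted version]
Let the jobs have weights $w_j>0$, and put $q_j=p_j/w_j$. Suppose that a nonidling single-machine algorithm satisfies
\[
 \ex[w_jd(i,j)+w_id(j,i)]\le w_jp_i\,g(q_i/q_j)\qquad\text{whenever $i\ne j$ and $q_i\le q_j$.}
\]
Then it is $\rho$-competitive for total weighted completion time.
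\end{theorem}

\begin{proof}
Define $Q_w$ and $G_w$ like $Q$ and $G$, with $q$ in place of $p$ and with the term $(i,j)$ multiplied by $w_iw_j$. Fix $q$. For integer weights, applying Lemma~\ref{lem:compare} to the list with $w_j$ copies of each $q_j$ gives $G_w\le\rho Q_w$. Both sides are quadratic forms in $w$, so the inequality extends to rational and then to real positive weights.

Put $B=\sum_jw_jp_j=\sum_jw_j^2q_j$ and note that $w_jp_i=w_iw_jq_i$. Running the jobs in nondecreasing order of $q_j$ is optimal~\cite{Smi56}, also when preemption is allowed~\cite{McN59}. Hence $2\,\OPT=Q_w+B$. The hypothesis gives $2\,\ex[\ALG]\le G_w+(2-g(1))B$, and \eqref{eq:slack} follows with $B$ in place of $P$.
\end{proof}

\begin{theorem}[Integral Equality]
Let $f:[0,1)\to[0,\infty)$ range over the nondecreasing functions for which the denominator below is positive and finite, and read the upper integrand as $0$ where $f(x)=0$. Then
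\[
 \sup_f\frac{\iint_{x<y}f(x)\,g(f(x)/f(y))\drm x\drm y}{\iint_{x<y}f(x)\drm x\drm y}=\rho .
\]
\end{theorem}

\begin{proof}
Fix $f$ and $b\in(0,1)$. Draw $U_1,\dots,U_n$ independently and uniformly from $[0,b]$, and apply Lemma~\ref{lem:compare} to the positive values among $f(U_1),\dots,f(U_n)$. Take expectations, divide by $n(n-1)$, and let $n\to\infty$. The $n$ diagonal terms are bounded by $g(0)f(b)$ each, so they vanish in the limit. Thus the numerator is at most $\rho$ times the denominator when both are restricted to $y\le b$. Letting $b\uparrow1$ gives the upper bound by monotone convergence.

For the lower bound, let $f$ take the values $n^{-2},\dots,2^{-2},1$ on consecutive intervals of length $1/n$. The quotient then equals $G/Q$ for the instance $p_k=k^{-2}$. Here $Q\le2H_n$, and $G\ge2(\rho H_n-2g(0))$ by the second inequality in \eqref{eq:tight}. Let $n\to\infty$.
\end{proof}

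\end{document}
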